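\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\uF}{\underline{\F}_p}
\newcommand{\pt}{\mathrm{pt}}
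\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[Closed formulas for equivariant coefficients]{On closed formulas for the $RO(G)$-graded coefficients of ordinary equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a finite group $G$ has no subquotient $(\Z/p)^3$, then the $p$-local $RO(G)$-graded cohomology of a point, with coefficients in any finitely generated Mackey functor, is given in all degrees by finitely many linear formulas. For $p\geq 5$ this is sharp: if $G$ has a quotient $(\Z/p)^3$, no finite list of polynomial formulas gives the answer, with either constant or Burnside ring coefficients.
\end{abstract}

\maketitle

\section{Introduction}

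Ordinary equivariant cohomology for a finite group $G$ is graded on the real representation ring \cite{lmm}, and even its value on a point is hard to find. As Kriz and Lu \cite{kl} recount, the problem of calculating it goes back to a conference at Northwestern in 1982. It has mostly been approached one family of groups at a time. Stong treated $\Z/p$ (see \cite{lewis}), and for general cyclic groups see \cite{dh,zhang}. Kriz and Lu obtained the first non-abelian answer, for $D_{2p}$. Calculations for $Q_8$, $A_5$ and $(\Z/p)^2$ followed \cite{lu,liu,gk}.

The difficulty lies in the \emph{mixed} degrees, where non-trivial irreducible representations occur with both signs. For $(\Z/2)^n$, Holler and Kriz \cite{hk} gave explicit formulas outside these degrees. In mixed degrees they gave a chain complex, whose homology they later called chaotic \cite{hk2}. For general $G$, G\'omez and Miller \cite{gm} recently proved that the part of the constant coefficient ring graded by integers and actual orientable representations is finitely generated. This also leaves out the mixed degrees.

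\vspace{3mm}
Here we ask which groups admit a complete answer of the kind found by Stong and by Kriz and Lu. To see what kind that is, recall the simplest case.

\begin{proposition}[Stong]\label{pstong}
If $\lambda$ is the sign representation of $\Z/2$, then
$$H^{a+b\lambda}_{\Z/2}(\pt;\uZ)=\begin{cases}
\Z & a+b=0,\ a\text{ even},\\
\Z/2 & -b<a\leq 0,\ a\text{ even},\\
\Z/2 & 3\leq a\leq -b,\ a\text{ odd},\\
0&\text{otherwise.}\end{cases}$$
\end{proposition}

A subset of a lattice is \emph{semilinear} if it is a finite Boolean combination of sets defined by linear inequalities and congruences with integer coefficients. A function on the lattice is \emph{piecewise polynomial} if there is a finite partition into semilinear sets on each of which it is a polynomial. It is \emph{piecewise linear} if these polynomials can be taken of degree $\leq 1$. The multiplicities of the cyclic summands in Proposition \ref{pstong} and in \cite{kl} are piecewise linear.

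Let $s_p(G)$ be the largest $s$ such that $(\Z/p)^s$ is a quotient of a subgroup of $G$. Our main result is the following.

\begin{theorem}\label{t1}
Suppose $s_p(G)\leq 2$. Let $\uM$ be a $G$-Mackey functor with finitely generated values, and $X$ a compact $G$-spectrum. Then there are finitely many piecewise linear functions $b_0,\dots,b_K:RO(G)\to\N$ such that, for all $\alpha\in RO(G)$,
$$H^\alpha_G(X;\uM)\otimes\Z_{(p)}\cong \Z_{(p)}^{\,b_0(\alpha)}\oplus\bigoplus_{k=1}^K(\Z/p^k)^{b_k(\alpha)}.$$
\end{theorem}

This holds at every prime, and covers both constant coefficients $\uZ$ and Burnside ring coefficients $\uA$. It implies that the Poincar\'e series of every orthant of $RO(G)$ is rational.

One might expect that in higher rank only the degrees of the polynomials go up. This is false. For a finitely generated abelian group, let $\tau_p$ be the number of cyclic summands of its $p$-primary torsion subgroup.

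\begin{theorem}\label{t2}
Suppose that $p\geq5$ and $G$ has a quotient $(\Z/p)^3$, or that $p=3$ and $G$ has a quotient $(\Z/3)^4$. Then neither $\dim H^\alpha_G(\pt;\uF)$ nor $\tau_pH^\alpha_G(\pt;\uZ)$ is a piecewise polynomial function of $\alpha\in RO(G)$.
\end{theorem}

Applying the two theorems to subgroups gives an exact criterion.

\begin{corollary}\label{c1}
For a finite group $G$ and a prime $p\geq 5$, the following are equivalent.
\begin{enumerate}
\item $s_p(G)\leq 2$.
\item The conclusion of Theorem \ref{t1} holds for all subgroups of $G$, all $\uM$ and all $X$.
\item For every $H\leq G$, the function $\tau_pH^\alpha_H(\pt;\uZ)$ on $RO(H)$ is piecewise polynomial.
\end{enumerate}
\end{corollary}

Theorem \ref{t1} establishes the existence and the shape of the formula, but it does not list the pieces for a given group. We do not decide the cases $s_2(G)\geq3$ and $s_3(G)=3$.

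\vspace{3mm}
Our method is to express the groups as the cohomology of line bundle twists of a single complex of coherent sheaves. Modulo $p$, its support is a projective scheme of dimension at most $s_p(G)$ with a $\Gm$-action. This step adapts to Burnside coefficients the ``forerunner'' classes of Miller \cite{miller} and the finiteness argument of \cite{gm}. For constant coefficients, the underlying space and its dimension are known from Balmer and Gallauer \cite{bg} and from \cite{gm}. The main new ingredient is Proposition \ref{palg}, a periodicity theorem for complexes on reducible and non-reduced $\Gm$-surfaces. As in the work of Cutkosky and Srinivas \cite{cs} on multiples of one divisor, the periodicity comes from the finiteness of the ground field.

Theorem \ref{t2} rests on an interpolation problem in projective space, and on point configurations of the kind used by Totaro \cite{totaro} for Hilbert's fourteenth problem. A non-polyhedral effective cone was used to rule out a rational generating series in \cite{cey}.

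The complex is constructed in Section \ref{s2}, and periodicity is proved in Section \ref{s3}. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} extends Theorem \ref{t2} and Corollary \ref{c1} to Burnside ring coefficients.

\section{Cellular cycles and coherent sheaves}\label{s2}

In this section $G$ is any finite group. Let $V_1=\C[G]$, and let $V_2,\dots,V_r$ be the direct sums of $V_1$ with each of the irreducible complex representations. Put $w_{i,H}=\dim_\C V_i^H$. Since $V_i$ contains the regular representation,
\begin{equation}\label{estrict}
w_{i,K}<w_{i,H}\quad\text{whenever } H\subsetneq K.
\end{equation}
Let $\Lambda$ be the free abelian group on $e_0,\dots,e_r$. Map it to $RO(G)$ by $e_0\mapsto-2$ and $e_i\mapsto V_i$. The image contains $2RO(G)$. Consider the $\Lambda$-graded ring
$$P=\Z[x_{i,H}\mid 1\leq i\leq r,\ H\leq G],\qquad \deg x_{i,H}=e_i+w_{i,H}e_0.$$
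Let $\PP$ be the product of $r$ projective spaces over $\Z$, the $i$-th having coordinates $x_{i,H}$. Let $\Gm$ act on $x_{i,H}$ with weight $w_{i,H}$. Graded $P$-modules define equivariant sheaves on $\PP$, and the shifted module $P(\alpha)$ defines a line bundle $\cO(\alpha)$. For an equivariant sheaf or complex $\cF$, write
$$H^j(\cF,\alpha)=H^j(\PP,\cF\otimes\cO(\alpha))^{\Gm}.$$

\begin{lemma}\label{lcycle}
There are $H\uA$-module maps
$$f_{i,H}:H\uA\to S^{V_i-2w_{i,H}}\wedge H\uA$$
such that $f_{i,H}$ is an equivalence on geometric $H$-fixed points.
\end{lemma}

\begin{proof}
Write $V=V_i$ and $w=w_{i,H}$, and choose a $G$-CW structure on $S^V$. By \eqref{estrict}, the cells of $S^{V^H}$ of dimensions $2w$ and $2w-1$ have isotropy exactly $H$. The Weyl group $N_G(H)/H$ permutes them freely and preserves the complex orientation. Their $G$-orbits contribute to the Bredon chain complex $C^G_*(S^V;\uA)$ the Weyl group invariants of $C_*(S^{V^H})\otimes A(H)$. Thus $[S^{V^H}]\otimes1$ is a cycle, and we let it define $f_{i,H}$.

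The ring spectrum $\Phi^HH\uA$ is connective, and its $\pi_0$ is $A(H)$ modulo proper transfers, which is $\Z$. The image of our class in
$$\pi_{2w}\Phi^H(S^V\wedge H\uA)=\wt H_{2w}(S^{V^H};\Z)$$
is obtained by keeping the $H$-fixed cells and applying $A(H)\to\Z$ to their coefficients. It is the fundamental class, so $\Phi^Hf_{i,H}$ is multiplication by a unit.
\end{proof}

Geometric fixed points detect contractibility. So for each $i$, with smash products taken over $H\uA$,
\begin{equation}\label{ekos}
\bigwedge_{H\leq G}\mathrm{cone}(f_{i,H})\simeq 0.
\end{equation}

\begin{proposition}\label{pmodel}
Let $\uM$ have finitely generated values and let $X$ be compact. There is a bounded complex $\cF$ of equivariant sheaves on $\PP$, with coherent cohomology, such that
$$H^\alpha_G(X;\uM)\cong H^0(\cF,\alpha)\quad\text{for all }\alpha\in\Lambda.$$
For every prime $p$, the fiber at $p$ of the support of $\cF$ has dimension at most $s_p(G)$ and contains only finitely many $\Gm$-fixed points.
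\end{proposition}

\begin{proof}
\emph{Construction.} The endomorphism spectrum of the module $H\uA$ is discrete, so the invertible $H\uA$-modules form an ordinary Picard groupoid. For complex $V$, the switch map of $S^V\wedge S^V$ is equivariantly homotopic to the identity. Hence $\alpha\mapsto S^\alpha\wedge H\uA$ can be made a symmetric monoidal functor on the discrete group $\Lambda$. The spectra $(S^\alpha\wedge H\uA)^G$ therefore form a $\Lambda$-graded $E_\infty$-algebra $\cA$ over $\Z$. For an $H\uA$-module $T$, the spectra $(S^\alpha\wedge T)^G$ form an $\cA$-module $\cC(T)$.

A polynomial ring on one variable is a free associative algebra, so $f_{i,H}$ defines an $E_1$-map $\Z[x_{i,H}]\to\cA$. Tensoring these maps and multiplying gives an $E_1$-map
$$P\to\cA\otimes\dots\otimes\cA\to\cA.$$
We may thus regard $\cC(T)$ as a complex of graded $P$-modules, with
$$H_j\cC(T)_\alpha=\pi_j^G(S^\alpha\wedge T).$$
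By base change along these maps, the Koszul complex of $\cC(T)$ on a set of variables is obtained by smashing $T$ with the cones of the corresponding $f_{i,H}$. By \eqref{ekos}, it is acyclic for the variables of the $i$-th factor of $\PP$. So the local cohomology of $\cC(T)$ vanishes at the ideal these variables generate. By Mayer--Vietoris it vanishes at the product of these $r$ ideals, which is the irrelevant ideal of $\PP$. The associated complex of sheaves $\cF(T)$ therefore satisfies $\pi_0^G(S^\alpha\wedge T)=H^0(\cF(T),\alpha)$.

\vspace{2mm}
\emph{Coherence.} Say that $T$ has finite type if the total group $\pi_*^G(S^V\wedge T)$ is finitely generated for every representation $V$. This holds for $T=DX\wedge H\uM$, where $DX$ is the dual of $X$. It is preserved by coning off $p$ or $f_{i,H}$.

For such $T$, let $\cC_+\subset\cC(T)$ be the part in degrees $\alpha=\sum\alpha_ie_i$ with $\alpha_1,\dots,\alpha_r\geq0$. It defines the same complex of sheaves. Its Koszul complex on all the variables is acyclic in degree $\alpha$ once some $\alpha_i$ with $i\geq1$ is at least the number of subgroups of $G$, again by \eqref{ekos}. So each homology module of this Koszul complex is a finitely generated abelian group.

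Now remove the variables one at a time. For a partial Koszul complex $K$ and a further variable $x$, the module $H_j(K)/xH_j(K)$ embeds in $H_j(K/x)$. By the graded Nakayama lemma, for the grading $\alpha_1+\dots+\alpha_r$, we conclude that each $H_j\cC_+$ is finitely generated over $P$.

Thus the cohomology sheaves of $\cF(T)$ are coherent. They are $2$-periodic up to twist, so the union $Y(T)$ of their supports is closed. For $T=DX\wedge H\uM$, let $\cF$ be the truncation of $\cF(T)$ to a large finite range. This does not change $H^0(-,\alpha)$, as $\PP$ has finite cohomological dimension.

By Nakayama's lemma, coning off $p$ or $f_{i,H}$ intersects $Y(T)$ with the zero locus of $p$ or $x_{i,H}$. Let $T'$ be $T/p$, or be obtained from it by coning off some of the $f_{i,H}$, and put $V=V_1\oplus\dots\oplus V_r$. For large $n$,
\begin{equation}\label{ehilb}
n\mapsto\len\pi^G_*(S^{nV}\wedge T')
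\end{equation}
is a Hilbert polynomial, of degree $\dim Y(T')$.

\vspace{2mm}
\emph{Dimension.} We show that \eqref{ehilb} is $O(n^s)$ for $T'=T/p$, where $s=s_p(G)$. By induction over cells and passage to subgroups, it suffices to bound the length of $\wt H_*^G(S^{nV};\uN)$ for a Mackey functor $\uN$ of finite $p$-groups.

Filter the cellular chain complex by isotropy type. The quotient belonging to $H$ lies in degrees $\leq n\dim_{\mathbb R} V$. With $W=N_G(H)/H$, its homology is the abutment of a spectral sequence starting with
$$H_a\Big(W;\,H_b\big(S^{nV^H},\{\infty\}\cup\textstyle\bigcup_{K\supsetneq H}S^{nV^K};\uN(G/H)\big)\Big).$$
The union involves boundedly many spheres, and all their intersections are spheres. So the total length of the inner groups is bounded independently of $n$. If $S$ is a Sylow $p$-subgroup of $W$, then
$$\len H_a(W;N)\leq\len(N)\cdot\dim H_a(S;\F_p)$$
for any $W$-module $N$ of $p$-power order. By Quillen's dimension theorem \cite{quillen}, the sum of $\dim H_a(S;\F_p)$ over $a\leq n\dim_{\mathbb R} V$ is $O(n^s)$, as required.

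\vspace{2mm}
\emph{Fixed points.} At a fixed point of $\PP$, all non-zero coordinates $x_{1,H}$ have the same weight $w$. Let $T'$ be obtained from $T/p$ by coning off all $f_{1,H}$ with $w_{1,H}\neq w$. It suffices to show that $Y(T')$ is finite.

We have $\Phi^KT'=0$ unless $w_{1,K}=w$, and by \eqref{estrict} there are no proper inclusions among such $K$. Let $E_K$ be the universal space for the family of subgroups subconjugate to $K$. The map $\bigvee_{(K)}E_{K+}\wedge T'\to T'$, with the wedge over the conjugacy classes of such $K$, is an equivalence on all geometric fixed points. The summand indexed by $K$ has non-zero geometric fixed points only at conjugates of $K$, so every $f_{i,K}$ is an equivalence on it. Hence \eqref{ehilb} is constant, and $Y(T')$ is finite.
\end{proof}

\section{Sheaves on surfaces and periodicity}\label{s3}

In this section $P$ and $\PP$ are reduced modulo a prime power $p^k$. Fix a closed invariant subset $Y\subset\PP$ of dimension at most $2$ with finitely many fixed points. A \emph{sheaf} will mean an equivariant coherent sheaf supported in $Y$. Sections of twists are always understood to be invariant. Write $h^j(M,\alpha)=\len H^j(M,\alpha)$ and $\Gamma(M)=\bigoplus_\alpha H^0(M,\alpha)$.

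\begin{proposition}\label{palg}
If $\cF$ is a bounded equivariant complex whose cohomology sheaves are coherent and supported in $Y$, then $\alpha\mapsto\len H^j(\cF,\alpha)$ is piecewise linear on $\Lambda$.
\end{proposition}

We prepare the proof with five lemmas. We shall use the following standard facts.

\begin{enumerate}
\item[(F1)] The semilinear sets are the finite disjoint unions of sets $\alpha_0+\N v_1+\dots+\N v_m$ with linearly independent $v_i$ \cite{gs,es}. Hence a piecewise polynomial function of at most linear growth is piecewise linear.
\item[(F2)] If a linear map has finite fibers on a semilinear set, the cardinality of the fiber is a piecewise polynomial function \cite[Theorem 1.10]{woods}. Hence so is the length function of a finitely generated graded module, with finite graded pieces, over a finitely generated $\Lambda$-graded $\Z/p^k$-algebra. (Filter by powers of $p$ and count standard monomials.)
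\item[(F3)] If $\mathfrak n$ is a nilpotent ideal containing $p$ and $q$ is a large power of $p$, then $a^q$ depends only on $a$ modulo $\mathfrak n$. Hence, over $\Z/p^k$, a section of a line bundle has a power which extends to a given nilpotent thickening. Also, a unit of finite order modulo $\mathfrak n$ has finite order.
\end{enumerate}

A \emph{variety} will mean an invariant integral closed subscheme $W$ of $Y$. It is a fixed point, a curve with non-trivial action, or one of finitely many surfaces. Let $\fp_W\subset P$ be its graded prime ideal. A subscript $(W)$ denotes localization at the homogeneous elements outside $\fp_W$. For a fixed point $x$, let $d_x(\alpha)$ be the weight of $\cO(\alpha)$ at $x$.

Let $\wt W$ be the normalization of $W$, and put $R_W=\Gamma(\cO_{\wt W})$. For an invariant integral closed subscheme $B'\subset\wt W$, let $\Eff(B')\subset\Lambda_{\mathbb R}$ be the cone spanned by the degrees of the homogeneous elements of $R_W$ which do not vanish identically on $B'$.

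\begin{lemma}\label{lcox}
Each ring $R_W$ is finitely generated. There is a finite set of rational linear forms $\ell$ on $\Lambda$, depending only on $Y$, such that every cone $\Eff(B')$ is defined by some of the inequalities $\pm\ell\geq0$.
\end{lemma}

\begin{proof}
The graded fraction field of $P/\fp_W$ is $\bigoplus_{\alpha\in\Lambda'}Ke^\alpha$, where $K$ is the field of invariant rational functions, $\Lambda'\subset\Lambda$ is a subgroup, and $e^\alpha e^\beta=e^{\alpha+\beta}$. If $W$ is a point $x$, then $\Lambda'=\ker d_x$ and $R_W=K[\Lambda']$. Otherwise $\Lambda'$ has finite index.

If $W$ is a curve, then $K$ is finite and $\wt W=\PP^1_K$, with two fixed points lying over some $x,y\in Y$. The orders of $e^\alpha$ there are fixed non-zero multiples of $d_x(\alpha)$ and $d_y(\alpha)$. So $R_W$ is the algebra of a finitely generated monoid, and the cones are defined by the forms $d_x,d_y$.

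For a surface we use the usual description by divisors on a curve (compare \cite{ah}). Here $K$ is the function field of a smooth projective curve $C$ over a finite field. An invariant prime divisor $D\subset\wt W$ has only finitely many invariant rational functions, so $\ord_D$ is non-trivial on $K$. Thus $\ord_D|_K=m_D\ord_c$ for some $c\in C$ and $m_D>0$. Finitely many $D$ lie over each $c$. At least one does, since otherwise a non-constant function with poles only at $c$ would be regular on $\wt W$. Therefore, for $\alpha\in\Lambda'$,
$$(R_W)_\alpha=H^0(C,\lfloor\mathfrak D(\alpha)\rfloor)\,e^\alpha,\qquad
\mathfrak D(\alpha)=\sum_c\min_{D\text{ over }c}\frac{\ord_De^\alpha}{m_D}\cdot c.$$
Only a fixed finite set of points $c$ contributes.

Subdivide the polyhedral cone $\deg\mathfrak D\geq0$ into simplicial cones on which $\mathfrak D$ is linear. Since $\mathrm{Pic}^0(C)$ is finite, we can choose their generators $u_i$ so that each $\mathfrak D(u_i)$ is integral and base point free. By Zariski's theorem \cite{zariski}, the ring $\bigoplus_{n_i\geq0}H^0(C,\sum n_iD_i)$ is finitely generated when the $D_i$ are base point free, and $\bigoplus_{n_i\geq0}H^0(C,D_0+\sum n_iD_i)$ is a finite module over it for any $D_0$. The ring $R_W$ is a finite sum of such modules, so it is finitely generated.

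Finally, $\Eff(B')$ is spanned by the degrees of a subset of the generators. So the finitely many surfaces give only finitely many cones.
\end{proof}

Call a rational simplicial cone $\sigma$, with generators $v_1,\dots,v_m\in\Lambda$, \emph{admissible} if none of the forms of Lemma \ref{lcox} takes both signs on it. Faces and negatives of admissible cones are admissible, and finitely many admissible cones cover $\Lambda_{\mathbb R}$.

A statement about $\alpha$ holds \emph{far along} $\sigma$ if, for every $\alpha_0$, it holds at $\alpha_0+\sum n_iv_i$ once all $n_i$ are large enough. This notion is unchanged if the $v_i$ are replaced by positive multiples. We note that
\begin{equation}\label{efar}
\begin{gathered}
\text{if }\sigma\not\subset\Eff(B'),\text{ then far along $\sigma$ the degree $\alpha$ lies outside}\\
\text{any given finite union of translates of }\Eff(B').
\end{gathered}
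\end{equation}
Indeed, some form is $\geq0$ on $\Eff(B')$, is $\leq0$ on $\sigma$, and is negative on some $v_i$.

\begin{lemma}\label{lmono}
Let $g:\Lambda\to\N$. Suppose each admissible cone has generators $v_i$ such that, for every $\alpha_0$, the function $g(\alpha_0+\sum n_iv_i)$ is bounded and non-decreasing in each variable on some region $n_1,\dots,n_m\geq n_0$. Then $g$ takes finitely many values, each on a semilinear set.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\alpha_0+\sum\N v_i$ is a finite union of semilinear sets on which $g$ is constant. Beyond a point where it attains its maximum on the given region, $g$ is constant. What remains is a finite union of translates of monoids spanned by proper subsets of the $v_i$. Induction applies to these, since rescaling generators only splits such a translate into finitely many others. Finally, $\Lambda$ is covered by finitely many sets of the form considered.
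\end{proof}

\begin{lemma}\label{lhull}
Every sheaf $M$ embeds in a sheaf $\bigoplus_W\wt M_W$, with cokernel of dimension at most $1$, where $W$ runs over the associated varieties of $M$ and:
\begin{enumerate}
\item $\wt M_W$ is a module over a finite equivariant $\PP$-scheme $\widehat W$ whose reduction is $\wt W$;
\item $\Gamma(\wt M_W)$ is finite over a ring generated by lifts to $\widehat W$ of powers of the generators of $R_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work with graded modules, and take a primary decomposition $M\subset\bigoplus M^W$. Put $S=P/\mathrm{Ann}(M^W)$. Lift homogeneous generators of the normalization of $P/\fp_W$ to $S_{(W)}$. The lifts are integral over $S$, so they generate a finite $S$-algebra $\widehat S\subset S_{(W)}$. Its reduction is that normalization. Let $\widehat S$ define $\widehat W$, and put $\wt M_W=\widehat S\cdot M^W\subset M^W_{(W)}$. The resulting embedding of $M$ is an isomorphism at the generic point of every surface.

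Filter $\wt M_W$ by the annihilators of the powers of the nilradical of $\widehat S$. The quotients are torsion-free on $\wt W$, so they embed in finite sums of twists of $\cO_{\wt W}$. Their modules of sections are thus finite over $R_W$. Now (2) follows from (F3) and the left exactness of $\Gamma$.
\end{proof}

Fix an admissible $\sigma$. Call a variety $W$ \emph{positive} if $\sigma\subset\Eff(\wt W)$, \emph{negative} if $-\sigma\subset\Eff(\wt W)$, and \emph{null} if it is both. For a fixed point $x$, all three conditions say that $d_x$ vanishes on $\sigma$.

Let $Y_0$ be a finite union of null varieties. On the normalization of each, opposite multiples of $v_i$ have non-zero sections. Their product is a non-zero constant, so they vanish nowhere. Thus $\cO(v_i)$ is numerically trivial on $Y_0$ and has weight zero at its fixed points. A numerically trivial line bundle on a projective scheme over a finite field is torsion \cite[Lemma 2.16]{keel}. A trivializing section on the reduced scheme $Y_0$ is invariant because the weights vanish.

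So by (F3), after replacing the $v_i$ by multiples, there are nowhere vanishing sections $t_i$ of $\cO(v_i)$ on any given thickening of $Y_0$. By \emph{passing to powers} we mean replacing $(v_i,t_i)$ by $(qv_i,t_i^q)$ for some $q>0$.

\begin{lemma}\label{lh0}
Let $M$ be a sheaf.
\begin{enumerate}
\item If no associated variety of $M$ is positive, then $H^0(M,\alpha)=0$ far along $\sigma$.
\item Let $M\to Q$ be a map to a sheaf supported in $Y_0$, and let $I_\alpha$ be the image of $H^0(M,\alpha)$ in $H^0(Q,\alpha)$. After passing to powers, $t_iI_\alpha\subset I_{\alpha+v_i}$ far along $\sigma$.
\item The function $h^0(M,\alpha)$ is piecewise polynomial on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lhull} and \eqref{efar}.

For (2), let $C$ be the cokernel of $M\to Q\oplus\bigoplus\wt M_W$. Each associated variety $B$ of $C$ has dimension at most $1$ or lies in $Y_0$. For large $n$, primary decomposition embeds $\Gamma(C)$ in $J=\bigoplus_BJ_B$, where $J_B=(C/\fp_B^nC)_{(B)}$. So we have an exact sequence
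\begin{equation}\label{epres}
0\to\Gamma(M)\to\Gamma(Q)\oplus\bigoplus_W\Gamma(\wt M_W)\to J.
\end{equation}

We let $t_i$ act on $J$ as follows, passing to powers as needed. If $B\subset Y_0$, use the given $t_i$, extended to a large enough thickening. If $B$ is a fixed point which is not null, then $J_B$ vanishes far along $\sigma$ and we ignore it. In the remaining cases $P_{(B)}$ has a homogeneous unit of degree $v_i$, and we choose one as $t_i$. The map $\Gamma(Q)\to J$ commutes with $t_i$, since its components for $B\not\subset Y_0$ are zero.

Let $I_W\subset J$ be the image of $\Gamma(\wt M_W)$. We claim that, after passing to powers,
\begin{equation}\label{eclaim}
t_i(I_W)_\alpha\subset(I_W)_{\alpha+v_i}\quad\text{far along }\sigma.
\end{equation}
The map $\Gamma(\wt M_W)\to J_B$ factors through $(\wt M_W/\fp_B^n\wt M_W)_{(B)}$. This is a module over $(\widehat S/\fp_B^n\widehat S)_{(B)}$, which is a product of graded Artinian local rings indexed by the subvarieties $B'\subset\wt W$ mapping onto $B$. Accordingly the module splits as $\bigoplus J_{B'}$.

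Generators of $R_W$ which vanish on $B'$ have lifts acting nilpotently on $J_{B'}$. By Lemma \ref{lhull}, the image of $\Gamma(\wt M_W)$ in $J_{B'}$ therefore has its degrees in finitely many translates of $\Eff(B')$. If $\sigma\not\subset\Eff(B')$, this image vanishes far along $\sigma$, by \eqref{efar}.

Consider the finitely many remaining $B'$, for all $B$ together. By homogeneous prime avoidance in $\bigoplus_{a\geq0}(R_W)_{av_i}$, there is a section $s_i$, of degree a positive multiple of $v_i$, which vanishes identically on none of them. Taking powers, we may assume that $s_i$ lifts to $\widehat W$ and has the same degree as $t_i$.

The unit $s_i/t_i$ has finite order in the local ring of each such $B'$. Indeed, if $\dim B\leq1$, the degree zero part of that ring is finite. If $B$ is a null surface, then $B'=\wt W$, and $s_i/t_i$ is a non-zero constant modulo nilpotents, so (F3) applies. Taking powers again, we get $s_i=t_i$ on all these $J_{B'}$. So for $u\in H^0(\wt M_W,\alpha)$ far along $\sigma$, the image of $s_iu$ in $J$ is $t_i$ times the image of $u$. This proves \eqref{eclaim}. By \eqref{epres}, $I_\alpha$ is the preimage of $\sum_W(I_W)_\alpha$ in $H^0(Q,\alpha)$, and (2) follows.

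For (3), take $Q=0$ and $Y_0=\emptyset$. Then \eqref{epres} does not depend on $\sigma$, and it gives
$$h^0(M,\alpha)=\sum_Wh^0(\wt M_W,\alpha)-\len\sum_W(I_W)_\alpha.$$
The first sum is piecewise polynomial by (F2). All $B$ now have dimension at most $1$, so $J_\alpha$ has bounded length. Since $t_i$ acts injectively far along $\sigma$, the last term satisfies the hypothesis of Lemma \ref{lmono} by \eqref{eclaim}.
\end{proof}

Let $\omega$ be the canonical bundle of $\PP$ over $\Z/p^k$, and $D=\dim\PP$. For sheaves $M,N$ put
$$\cB(M,N)=R\mathcal{H}om(M\otimes^LN,\omega[D]).$$
Together with the trace $H^D(\PP,\omega)\to\Z/p^k$, a class $\beta\in H^0(\cB(M,N),0)$ defines pairings
$$H^0(M,\alpha)\times H^0(N,-\alpha)\to\Z/p^k.$$
The \emph{rank} of such a pairing is the length of the image of the first group in the dual of the second.

\begin{lemma}\label{lpair}
As a function of $\alpha$, this rank takes finitely many values, each on a semilinear set.
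\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{lmono} for an admissible $\sigma$. By Lemma \ref{lh0}(1), we may replace $M$ by any subsheaf for which the quotient has no positive associated variety. The same holds for $N$, with ``negative'' in place of ``positive''. Using primary decomposition, we first arrange that all associated varieties of $M$ are positive and all those of $N$ are negative.

Consider the irreducible components of $\mathrm{supp}\,M\cap\mathrm{supp}\,N$. Let $B_+$ be the union of those which are not positive, and $B_-$ the union of those which are not negative. Let $Y_0$ be the union of the null components and of all null fixed points of $Y$. A two-dimensional component is associated to both $M$ and $N$, hence null. So $\dim B_\pm\leq1$. A positive variety in $B_+$, or a negative one in $B_-$, is then a null fixed point and lies in $Y_0$.

Let $\cI_+,\cI_-,\cI_0$ be the ideals of $B_+,B_-,Y_0$, and let $U=\PP\setminus Y_0$. Deligne's formula \cite{deligne} says that
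$$\mathop{\mathrm{colim}}_n\mathrm{Ext}^j_U(\cI^nM,K)=\mathrm{Ext}^j_{U\setminus V(\cI)}(M,K)$$
for a coherent $M$ and a bounded below quasi-coherent complex $K$ on a Noetherian scheme $U$. Applying it in each variable of $\cB$ gives
$$\mathop{\mathrm{colim}}_nH^0\big(U,\cB(\cI_+^nM,\cI_-^nN)\big)=H^0\big(U\setminus(B_+\cup B_-),\cB(M,N)\big).$$
The right side is zero, because the supports of $M$ and $N$ are disjoint there. So for some $n$, the restriction of $\beta$ to $(\cI_+^nM,\cI_-^nN)$ vanishes on $U$.

Replace $M$ by the largest subsheaf which agrees with $\cI_+^nM$ on $U$. This is allowed, since the associated varieties of the quotient lie in $B_+$ but not in $Y_0$. Treat $N$ similarly. Now $\beta$ vanishes on $U$, so it lifts to the local cohomology group
$$H^0_{Y_0}\big(\PP,\cB(M,N)\big)=\mathop{\mathrm{colim}}_nH^0\big(\PP,\cB(M/\cI_0^nM,N/\cI_0^nN)\big).$$
Taking weight zero parts, we find that $\beta$ comes from a class $\beta_0\in H^0(\cB(Q,Q'),0)$, where $Q$ and $Q'$ are quotients of $M$ and $N$ supported in $Y_0$.

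The isomorphisms $t_i:Q\to Q(v_i)$ and $t_i^{-1}:Q'\to Q'(-v_i)$ induce an automorphism of the finite group $H^0(\cB(Q,Q'),0)$. After passing to powers it is the identity. The pairing defined by $\beta_0$ then satisfies
$$\langle t_iu,t_i^{-1}u'\rangle=\langle u,u'\rangle.$$
Our rank is the rank of this pairing on the images of $H^0(M,\alpha)$ and $H^0(N,-\alpha)$. By Lemma \ref{lh0}(2), applied to $\sigma$ and to $-\sigma$, it is non-decreasing far along $\sigma$. It is bounded by $h^0(Q,\alpha)$, which is unchanged by $\alpha\mapsto\alpha+v_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{palg}]
First consider a single sheaf $M$. Write $\mathbb DM=R\mathcal{H}om(M,\omega[D])$. Since $\PP$ is Cohen--Macaulay, $\mathbb DM$ lies in degrees $\geq-2$. Put $M^\vee=\cH^{-2}(\mathbb DM)$. The ring $\Z/p^k$ is self-injective, so by Serre duality $H^2(M,\alpha)$ is dual to $H^0(M^\vee,-\alpha)$. Thus $h^0(M,\alpha)$ and $h^2(M,\alpha)$ are piecewise polynomial by Lemma \ref{lh0}(3).

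So is the Euler characteristic $h^0-h^1+h^2$. Indeed, additivity and Hilbert's syzygy theorem reduce this to line bundles on $\PP\otimes\F_p$. There it is a signed count of Laurent monomials whose exponents in each factor are all non-negative or all negative, and (F2) applies. Hence $h^1(M,\alpha)$ is piecewise polynomial too.

The spectral sequence $H^a(\cH^b\cF,\alpha)\Rightarrow H^{a+b}(\cF,\alpha)$ has three columns, so its only differentials are
$$d_2:H^0(M,\alpha)\to H^2(M',\alpha),\qquad M=\cH^b\cF,\quad M'=\cH^{b-1}\cF.$$
They are induced by a $k$-invariant $M\to M'[2]$, which does not depend on $\alpha$. Dualizing $M'^\vee[2]\to\mathbb DM'$ gives a map $M'[2]\to\mathbb D(M'^\vee)$. The composite is a class $\beta\in H^0(\cB(M,M'^\vee),0)$, and by Serre duality the length of the image of $d_2$ is the rank of its pairing. By Lemma \ref{lpair}, $\len H^j(\cF,\alpha)$ is piecewise polynomial.

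By (F1), it remains to show that $h^j(M,\alpha)$ has at most linear growth. By a prime filtration we may take $M=\cO_W$. If $\dim W\leq1$, comparison with the normalization shows that $h^j$ is bounded. If $W$ is a surface, a variable which is non-zero on $W$ acts injectively, with cokernel of dimension at most $1$. So $h^j$ changes by a bounded amount when $\alpha$ changes by the degree of such a variable. These degrees generate a subgroup of finite index in $\Lambda$, which gives the bound.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

The map from $\Lambda$ onto its image in $RO(G)$ splits, and the image has finite index. Replacing $X$ by $X\wedge S^{-\beta}$ for coset representatives $\beta$, we may therefore assume $\alpha\in\Lambda$. Let $\cF$ be the complex over $\Z$ given by Proposition \ref{pmodel}. Let $Y$ be its support, and abbreviate $H^j=H^j(\cF,\alpha)$.

The fiber of $Y$ at a prime not dividing $|G|$ is finite. So $Y_\Q$ is a finite set, necessarily of fixed points. Near such a point $x$, the bundle $\cO(\alpha)$ is trivial up to the character $d_x(\alpha)$. The contribution of $x$ to $\rank H^j$ thus depends only on $d_x(\alpha)$, and vanishes for all but finitely many of its values. Hence $\rank H^j$ is piecewise constant.

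Next, choose an integer $e>0$ which kills the $\Z$-torsion of all the sheaves $\cH^b\cF$. Their torsion-free quotients are supported on the closure of $Y_\Q$, which is finite over $\Z$. These quotients thus have torsion-free $H^0$ and no higher cohomology. So $e$ kills $H^a(\cH^b\cF,\alpha)$ for $a>0$, and kills its torsion subgroup for $a=0$. By the hypercohomology spectral sequence, a power of $e$ independent of $\alpha$ kills the torsion of $H^j$.

Finally, put $\lambda_{j,k}=\len(H^j/p^k)$. The universal coefficient sequence gives
$$\len H^j(\cF\otimes^L\Z/p^k,\alpha)=\lambda_{j,k}+\lambda_{j+1,k}-k\rank H^{j+1}.$$
Since $s_p(G)\leq2$, the left side is piecewise linear by Propositions \ref{pmodel} and \ref{palg}. For large $j$ we have $H^j=0$ for all $\alpha$. By descending induction on $j$, every $\lambda_{j,k}$ is piecewise linear. The multiplicity of $\Z/p^k$ in $H^0$ is
$$b_k=2\lambda_{0,k}-\lambda_{0,k-1}-\lambda_{0,k+1},$$
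and it vanishes identically for large $k$. With $b_0=\rank H^0$, this proves the theorem. \qed

\begin{example}
If $s_p(G)\leq2$ for all $p$, we get a finite formula for the integral groups. This applies to all metacyclic groups, to $A_n$ for $n\leq7$, to $PSL_2(q)$ for $q$ prime, to $PSL_3(3)$ and to $M_{11}$. For $p\geq5$, the conditions of Corollary \ref{c1} hold for the symmetric group $\Sigma_n$ exactly when $n<3p$, and for $SL_n(\F_p)$ exactly when $n\leq3$.
\end{example}

\section{Proof of Theorem \ref{t2}}\label{s5}

Let $p$ be odd and $E=(\Z/p)^s$. We first calculate the coefficients of $E$ in a range of mixed degrees. Choose distinct subgroups $L_1,\dots,L_\nu$ of order $p$. For $\alpha\in RO(E)$ put $d(K)=\dim_{\mathbb R}\alpha^K$, and assume that
\begin{equation}\label{erange}
d(1)\geq d(L_i)\ \text{ for all }i,\qquad d(K)\leq-2\ \text{ for }K\notin\{1,L_1,\dots,L_\nu\}.
\end{equation}
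Write $H^*(E)$ for group cohomology with coefficients in $\F_p$. Let $F_i^j$ be the ideal generated by the classes inflated from $H^{\geq j}(E/L_i)$. Consider the projection
$$\varphi_\alpha:H^{d(1)}(E)\to\bigoplus_i\big(H^*(E)/F_i^{d(L_i)}\big)^{d(1)}.$$

\begin{lemma}\label{lmv}
Under \eqref{erange} there is an exact sequence
$$0\to\coker\varphi_{\alpha-1}\to H^\alpha_E(\pt;\uF)\to\ker\varphi_\alpha\to0.$$
\end{lemma}

\begin{proof}
Let $Z$ be the universal space of the family $\{1,L_1,\dots,L_\nu\}$, and $\wt Z$ the cofiber of $Z_+\to S^0$. Connectivity of bounded below spectra is detected on geometric fixed points. So by \eqref{erange}, $\wt Z\wedge S^{-\alpha}$ has homotopy only in degrees $\geq2$. Hence
\begin{equation}\label{eZ}
H^\alpha_E(\pt;\uM)=H^\alpha_E(Z;\uM)\quad\text{for every Mackey functor }\uM.
\end{equation}
Let $Z_0$ and $Z_i$ be the universal free spaces of $E$ and $E/L_i$. Checking fixed points shows that $Z$ is the homotopy pushout of
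$$Z_0\leftarrow\coprod_iZ_0\to\coprod_iZ_i.$$

The Thom isomorphism identifies $T=S^\alpha\wedge H\uF$ with $\Sigma^{d(1)}H\F_p$ as a Borel $E$-spectrum. Thus $H^\alpha_E(Z_0)=H^{d(1)}(E)$. Now let $L=L_i$, so that $H^\alpha_E(Z_i)=\pi_0(T^L)^{hE/L}$. Since $d(1)\geq d(L)$, the spectrum $T^L$ has homotopy in degrees $\geq d(L)$. The fiber of $T^L\to T^{hL}$ is
$$F(\wt EL,T)^L=\Sigma^{d(L)}F(\wt EL,H\uF)^L,$$
which has homotopy in degrees $\leq d(L)-2$. So $T^L=\tau_{\geq d(L)}T^{hL}$. Choosing a complement to $L$ in $E$, we see that $H^\alpha_E(Z_i)$ injects into $H^{d(1)}(E)$, with image
$$\bigoplus_{j\geq d(L)}H^j(E/L)\otimes H^{d(1)-j}(L)=\big(F_i^{d(L)}\big)^{d(1)}.$$
The same holds for $\alpha-1$. The lemma is now the Mayer--Vietoris sequence of the pushout.
\end{proof}

Regard the $L_i$ as points of $\PP^{s-1}(\F_p)$, with $s\geq3$. Assume that they do not include all $p+1$ points of any line. For $m=(m_1,\dots,m_\nu)$, let $h(n,m)$ be the dimension of the space of forms of degree $n$ vanishing to order at least $m_i$ at each $L_i$. This is $h^0$ of a divisor class $(n,m)$ on the blow-up $\mathrm{Bl}$ of $\PP^{s-1}$ at these points. Let $\Delta$ be the open cone $0<m_i<n$.

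Consider the function on $E$ with value $n$ at $1$, value $(pm_i-n)/(p-1)$ on $L_i\setminus\{1\}$, and value $-|E|n$ elsewhere. It is constant on the generators of each cyclic subgroup. So for $(n,m)$ in a sublattice of finite index, it is the character of a virtual complex representation $\alpha(n,m)$, which depends linearly on $(n,m)$. Averaging over subgroups gives $d(1)=2n$ and $d(L_i)=2m_i$. On $\Delta$ all values of the character are at most $n$, and every other subgroup contains an element of value $-|E|n$. So \eqref{erange} holds on $\Delta$.

We have $H^*(E)=\mathrm{Sym}(E^*)\otimes\bigwedge(E^*)$. Let $\mathfrak m_i\subset\mathrm{Sym}(E^*)$ be the ideal of the point $L_i$. Both $F_i^{2m_i}$ and $F_i^{2m_i-1}$ lie between $\mathfrak m_i^{m_i}\otimes\bigwedge(E^*)$ and $\mathfrak m_i^{m_i-s}\otimes\bigwedge(E^*)$. Changing one $m_i$ by $1$ changes $h$ by $O(n^{s-2})$. So does changing $n$ by $1$, as one sees by restricting to a hyperplane over $\overline{\F}_p$ which misses the points.

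Hence $\ker\varphi_\alpha$ and $\ker\varphi_{\alpha-1}$ both have dimension $2^{s-1}h(n,m)+O(n^{s-2})$. Up to the same error, the source of $\varphi_{\alpha-1}$ has dimension $(2n)^{s-1}/(s-1)!$ and its target has dimension $\sum(2m_i)^{s-1}/(s-1)!$. By Lemma \ref{lmv}, we have on $\Delta$
\begin{equation}\label{easym}
\begin{split}
\dim H_E^{\alpha(n,m)}(\pt;\uF)={}&2^sh(n,m)\\
&-\frac{2^{s-1}}{(s-1)!}\Big(n^{s-1}-\sum_im_i^{s-1}\Big)+O(n^{s-2}).
\end{split}
\end{equation}

\begin{lemma}\label{lcone}
Suppose a piecewise polynomial function $g$, defined on a sublattice of finite index, satisfies $g=h+O(n^{s-2})$ on $\Delta$. Then the closed effective cone $\mathcal E$ of $\mathrm{Bl}$ is rational polyhedral.
\end{lemma}

\begin{proof}
Cut $\Delta$ into open chambers by the homogeneous parts of the inequalities defining the pieces of $g$. Pass to a sublattice on which all the congruence conditions are constant. For each chamber there is then a polynomial which agrees with $g(kD)$ for every $D$ in the chamber and all large $k$. Its degree is at most $s-1$. So $\lim h(kD)/k^{s-1}$ exists and is a polynomial in $D$ on each chamber.

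This limit is positive in the interior of $\mathcal E$ and zero outside $\mathcal E$. Thus each chamber either lies in $\mathcal E$ or misses its interior. The convex cone $\mathcal E\cap\overline\Delta$ is the closure of its interior. It is therefore a union of closed chambers, hence rational polyhedral. Finally, $h$ is unchanged when a negative $m_i$ is replaced by $0$, and vanishes if $n<0$ or $m_i>n$. So $\mathcal E$ is spanned by $\mathcal E\cap\overline\Delta$ and the exceptional divisors.
\end{proof}

It remains to choose points for which $\mathcal E$ is not rational polyhedral.

\vspace{2mm}
\noindent\textbf{The case $p\geq5$, $s=3$.} We use Totaro's configuration of the nine points $(x:y:1)$ with $x,y\in\{-1,0,1\}$. They form the intersection of the cubics $x^3=xz^2$ and $y^3=yz^2$, and at most three lie on a line. Suppose nine distinct points form the intersection of two cubics, with $a$ collinear triples and $b$ partitions into three collinear triples. By \cite[Theorem 5.2 and its proof]{totaro}, their blow-up has infinitely many $(-1)$-curves if $8-a+b>0$. Here $a=8$ and $b=2$, since the relevant determinants have absolute value at most $4$. Each $(-1)$-curve spans its own extremal ray of $\mathcal E$, so $\mathcal E$ is not polyhedral.

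\vspace{2mm}
\noindent\textbf{The case $p=3$, $s=4$.} We use the classical method of Cremona transformations (see \cite[Section 2]{totaro}). Take the four coordinate points and the four points
$$(1:1:1:1),\quad(1:1:-1:-1),\quad(1:-1:1:-1),\quad(1:-1:-1:1).$$
No four of the eight are collinear. A linear involution of $\PP^3$ exchanges the two quadruples. The Cremona map $(x_i)\mapsto(1/x_i)$ fixes the last four points, so it lifts to a birational self-map of $\mathrm{Bl}$ which is an isomorphism in codimension one.

Put $c=2n-m_1-\dots-m_4$ and $c'=2n-m_5-\dots-m_8$. The Cremona map adds $c$ to each of $n,m_1,\dots,m_4$, so it sends $(c,c')$ to $(-c,c'+2c)$. Its conjugate by the linear involution sends $(c,c')$ to $(c+2c',-c')$. The composite is an automorphism of $\mathrm{Pic}(\mathrm{Bl})$ of infinite order which preserves $\mathcal E$. The cone $\mathcal E$ has non-empty interior and contains no line. If it were rational polyhedral, this automorphism would permute the primitive vectors of its finitely many extremal rays, and so would have finite order.

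\vspace{2mm}
In both cases, \eqref{easym} and Lemma \ref{lcone} show that $\dim H^\alpha_E(\pt;\uF)$ is not piecewise polynomial. If $E$ is a quotient of $G$, then $H^\alpha_G(\pt;\uF)=H^\alpha_E(\pt;\uF)$ for $\alpha$ in the sublattice $RO(E)\subset RO(G)$. This proves the first assertion of Theorem \ref{t2}. For the second, abbreviate $H^\alpha=H^\alpha_G(\pt;\uZ)$ and use
\begin{equation}\label{euct}
\dim H^\alpha_G(\pt;\uF)=\rank H^\alpha+\tau_pH^\alpha+\tau_pH^{\alpha+1}.
\end{equation}
The rank is piecewise linear, by Theorem \ref{t1} at a prime not dividing $|G|$. So $\tau_pH^\alpha$ is not piecewise polynomial. \qed

\section{Burnside ring coefficients}\label{s6}

Theorem \ref{t1} already includes the Burnside ring. For Theorem \ref{t2}, we show that changing the coefficients to $\uA/p$ only multiplies the leading term of \eqref{easym} by a positive constant.

Let $E=G/N$ be the quotient used above, and let $\alpha=\alpha(n,m)$ with $(n,m)\in\Delta$. Then $H^\alpha_G(\pt;\uA/p)=H^\alpha_E(\pt;\uM)$, where $\uM$ has value $A(K)/p$ at the subgroup $K/N$. Its value at the trivial subgroup is the permutation module $\F_p[\Omega]$, where $\Omega$ is the $E$-set of $N$-conjugacy classes of subgroups of $N$. The canonical map from $\uM$ to the fixed point Mackey functor $\underline{\F_p[\Omega]}$ is an isomorphism at the trivial subgroup.

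Let $\uN$ be its kernel or cokernel. The underlying spectrum of $H\uN$ is contractible. So the space $Z_0$ of Lemma \ref{lmv} has no cohomology with coefficients in $\uN$, and $(S^\alpha\wedge H\uN)^{L_i}$ has the single homotopy group $\uN(E/L_i)$, in degree $2m_i$. Therefore
$$H_E^{\alpha+j}(Z;\uN)=\bigoplus_iH^{2m_i+j}(E/L_i;\uN(E/L_i)).$$
For fixed $j$ this has dimension $O(n^{s-2})$. By \eqref{eZ}, we may thus replace $\uM$ by $\underline{\F_p[\Omega]}$ with an error $O(n^{s-2})$.

An orbit $E/K\subset\Omega$ now contributes $H^\alpha_K(\pt;\uF)$. For $K\neq E$, Lemma \ref{lmv} applied to $K$ shows that this has dimension $O(n^{s-2})$. Hence
$$\dim H^\alpha_G(\pt;\uA/p)=|\Omega^E|\cdot\dim H^\alpha_E(\pt;\uF)+O(n^{s-2}).$$
The class of $N$ itself is fixed, so $|\Omega^E|\geq1$. By \eqref{easym} and Lemma \ref{lcone}, the left side is not piecewise polynomial. Since $\uA$ is torsion-free, \eqref{euct} holds with $\uA/p$ and $\uA$ in place of $\uF$ and $\uZ$. This proves our last result.

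\begin{theorem}\label{t3}
Under the hypothesis of Theorem \ref{t2}, the function $\tau_pH^\alpha_G(\pt;\uA)$ on $RO(G)$ is not piecewise polynomial. Consequently, Corollary \ref{c1} remains true with $\uA$ in place of $\uZ$. \qed
\end{theorem}

\end{document}
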